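\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\nflex}{\nf_{\mathrm{lex}}}

\begin{document}

\title[General equations and the exponent of periodicity]
{General equations in free monoids and graph products\\ and the exponent of periodicity}
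\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F70; Secondary 68R15, 68Q45, 20E08}

\begin{abstract}
The exponent of periodicity of a word is the largest $e$ for which the word has
a nonempty factor $p^e$. Diekert, Natterer, and Thumm conjectured that a word
equation with infinitely many solutions has solutions of arbitrarily large
exponent of periodicity. They proved this for quadratic equations, both in free
monoids and in graph products of certain torsion-free groups.

We prove the conjecture for all finite systems of word equations, with arbitrary
regular constraints, and we extend it to trace monoids. For groups, we show that
the corresponding property of all finite systems of equations and inequations
with recognizable constraints is preserved under graph products. No assumption on
torsion or square roots is needed. In particular, the property holds in all
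right-angled Artin groups and right-angled Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The notions used in this introduction are defined precisely in the later sections.

\subsection{The Problem and Its History}

The \emph{exponent of periodicity} $\exp(w)$ of a word $w$ is the largest $e$ such
that $p^e$ is a factor of $w$ for some nonempty word $p$. For a system $\cS$ of word
equations, let $\exp(\cS)$ be the supremum of $\exp(\sigma(X))$ over all solutions
$\sigma$ and all variables $X$. Makanin's decision procedure \cite{Mak77} relies on
the fact that a solution whose exponent exceeds a computable bound can be pumped
\cite{Hme76}, so that $\exp(\cS)=\infty$. One may ask whether this happens for every
system with infinitely many solutions.

\begin{prob}[{\cite[Problem~1.1]{DNT26}}]\label{pm:main}
Let $\cS$ be a finite system of word equations with infinitely many solutions.
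Is $\exp(\cS)=\infty$?
\end{prob}

Diekert, Natterer, and Thumm conjectured a positive answer. In \cite{DNT25} they
confirmed it for \emph{quadratic} equations, where each variable occurs at most
twice, allowing regular constraints from the varieties $\mathbf{DLG}$ and
$\mathbf{DRG}$. They also derived the two-variable case from the work of Ilie and
Plandowski \cite{IP00}. As far as we know, these are the best previous results. They
leave open the case of quadratic equations with arbitrary regular constraints, and
that of quadratic equations in trace monoids.

In a group, the exponent of periodicity is measured on normal forms. The main
theorem of \cite{DNT26} concerns the family $\cG$ of finitely generated torsion-free
groups in which every element has finitely many square roots, equipped with a normal
form whose exponent is unbounded on each set $up^*v$ with $p\neq1$. It answers the
analogue of Problem~\ref{pm:main} positively for quadratic systems with recognizable
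constraints over graph products of members of $\cG$.

For arbitrary systems over free groups, the same paper reports a positive answer
communicated by Kharlampovich, Miasnikov, and Sela. In a similar spirit, Groves and
Wilton \cite{GW10} use Dehn twists to detect infinite solution sets in torsion-free
hyperbolic groups. Makanin--Razborov diagrams have also been constructed for
right-angled Artin groups \cite{CK11} and for free semigroups \cite{Sel16}; we do
not use them.

\subsection{Main Results}

Our first result solves Problem~\ref{pm:main}.

\begin{thm}\label{thm:words}
If a finite system $\cS$ of word equations with regular constraints has infinitely
many solutions, then $\exp(\cS)=\infty$.
\end{thm}

In the terminology of \cite{DNT25}, every finite semigroup is thus nice for the class
of all word equations. The constraints allow us to pass to partial commutation.

\begin{thm}\label{thm:traces}
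If a finite system of equations with recognizable constraints over a finitely
generated trace monoid has infinitely many solutions, then the lexicographic normal
forms of its solutions have unbounded exponent of periodicity.
\end{thm}

By a \emph{system} over a group we mean a finite system of equations and inequations
with recognizable constraints. We call a group with a normal form \emph{nice} if
$\exp(\cS)=\infty$ for every system $\cS$ with infinitely many solutions.

\begin{thm}\label{thm:gp}
Let $\G$ be a graph product of finitely many finitely generated groups $G_v$ with
normal forms $\nf_v$, and equip $\G$ with the associated normal form $\nf_\G$.
\begin{enumerate}
\item If the solutions of a system $\cS$ over $\G$ have unbounded syllable length,
then $\exp(\cS)=\infty$.
\item If every $(G_v,\nf_v)$ is nice, then $(\G,\nf_\G)$ is nice.
\end{enumerate}
\end{thm}

The first assertion puts no further condition on the local groups or their normal
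forms. The second has the following consequence.

\begin{cor}\label{cor:raag}
Finitely generated right-angled Artin groups and right-angled Coxeter groups are nice
for every short-lex normal form on their standard generators. Graph products of
finitely many finite groups and polycyclic groups are nice, where the latter carry
polycyclic normal forms.
\end{cor}

The local hypothesis in Theorem~\ref{thm:gp}(2) differs from the one in \cite{DNT26}.
Some change is necessary: Proposition~\ref{prop:cubic} gives a member of $\cG$ in which
the conclusion fails for a single equation $X^3=c$.

The proofs share one combinatorial core, which is developed in
Section~\ref{sec:bands}. A solution identifies various intervals of positions with
each other. If the solution is long and has bounded exponent, then these
identifications are generated by a forest. In this forest we find a subtree along
which powers can be inserted without violating any equation. The argument is
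elementary, but it is modeled on the theory of systems of isometries of Makanin and
Rips \cite{BF95,GLP94}, which was applied to equations with rational constraints in
\cite{DG10}. In particular, the forest is a discrete version of Gaboriau's
independent generators \cite{Gab97}.

\section{Preliminaries}\label{sec:prel}

\subsection{Equations and Constraints}

Let $M$ be a monoid and $\cX$ a finite set of variables. An \emph{equation} is a formal
equality between two products of variables and elements of $M$. If $M$ is a group, we
also allow inverses of variables, as well as inequations. A \emph{recognizable
constraint} consists of a homomorphism $\mu$ from $M$ onto a finite monoid $H$ and a
subset of $H^{\cX}$. An assignment $\sigma:\cX\to M$ satisfies the constraint if
$\mu\sigma$ belongs to this subset. In a free monoid $\Gamma^*$ such constraints are
called \emph{regular}. The alphabet $\Gamma$ is always finite.

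A \emph{normal form} is a section $\nf:M\to\Gamma^*$ of an epimorphism $\Gamma^*\to M$.
Given a normal form, $\exp(\cS)$ denotes the supremum of $\exp(\nf(\sigma(X)))$ over all
solutions $\sigma$ of $\cS$ and all $X\in\cX$.

A system is \emph{triangular} if its equations have the form $X=YZ$ or $X=c$ with
$c\in M$, and its inequations have the form $X\ne1$. Every system can be made
triangular by adding variables. This does not change the number of solutions, and each
new variable stands for a fixed product of constants and old variables (or their
inverses).

\subsection{Traces}

We refer to \cite{DR95} for background. Let $M(\Gamma,I)$ be a trace monoid and
$\delta=|\Gamma|$. We view a trace as a partially ordered set of labeled positions; its
factors correspond to the convex subsets. Given a linear order on $\Gamma$, the word
$\nflex(t)$ is obtained by repeatedly deleting from $t$ the minimal position with the
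least label.

For a trace $t$, let $\exp(t)$ be the largest $e$ such that $t$ has a factor $q^e$ with
$q\neq1$. Passing to a connected component, we may assume that $q$ is connected. By
following paths in the dependence alphabet, one then sees that in $q^e$ every position
of the $j$th copy of $q$ lies below every position of the $j'$th copy whenever
$j'\geq j+\delta$.

\begin{lem}\label{lem:trace}
All traces $x,y,t\in M(\Gamma,I)$ satisfy
\begin{enumerate}
\item $\exp(xy)\le\exp(x)+\exp(y)+\delta$;
\item $\exp(\nflex(t))\geq\exp(t)-2\delta-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider a factor $q^e$ of $xy$ with $q$ connected. If the $j$th copy of $q$ is the
first one not contained in $x$, then all copies from the $(j+\delta)$th onward are
contained in $y$.

(2) Let $t=uq^ev$ with $q$ connected. Choose a position of $q$ whose label $z$ is
largest, and let $y_j$ be its $j$th copy. Suppose that $j>\delta$ and that $y_j$ is about
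to be deleted. The first copy of $q$ has already been deleted, and hence so has every
position of $u$ whose label depends on a letter of $q$. So a position which is minimal
in the remainder of $q^e$ is minimal in the remainder of $t$. By the choice of $z$, the
remainder of $q^e$ therefore consists exactly of its positions $\geq y_j$. All minimal
positions other than $y_j$ have labels greater than $z$.

Suppose also that $j<e-\delta$. The last copy of $q$ stays intact until $y_{j+1}$ is
deleted. Up to that moment, deleting positions of $q^e$ creates no new minimal position
outside $q^e$. Thus the positions deleted next, up to but excluding $y_{j+1}$, are
exactly the positions of $q^e$ which are $\geq y_j$ but not $\geq y_{j+1}$. They form a
trace which does not depend on $j$, and they are listed in its lexicographic normal
form. This gives $e-2\delta-1$ consecutive equal factors.
\end{proof}

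\section{Band Systems}\label{sec:bands}

\subsection{Tame Band Systems}

A \emph{band system} consists of a finite set $D$ of \emph{positions}, partitioned into
linearly ordered \emph{lines}, a map $\eps:D\to\{\pm1\}$, and a finite family of bands.
We number the positions of each line consecutively. Intervals, lengths, and distances
refer to this numbering unless stated otherwise, and intervals are nonempty. A
\emph{band} is a bijection $\phi$ between two intervals, its \emph{bases}, which either
preserves both the order and $\eps$, or reverses both. A \emph{cut} is the first or last
position of a line or of a base.

The \emph{graph} of the system has vertex set $D$. For each band $\phi$ and each $y$ in
its domain, it has an undirected edge between $y$ and $\phi(y)$, called a \emph{link}.
Loops and multiple links are allowed. A walk determines a composition of bands and
inverse bands. The walk \emph{carries} an interval containing its initial vertex if
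this composition is defined on the interval. In that case the walk can be shifted so
as to start at any other position of the interval. Because of $\eps$, a closed walk acts
as the identity on every interval which it carries.

\begin{defi}\label{def:tame}
A band system is \emph{$(n,e)$-tame} if it has at most $n$ lines and at most $n$ bands,
and the following conditions hold.
\begin{enumerate}
\item[(B1)] If a walk carries an interval $W$ and translates it along its line by
$d\neq0$, then $|W|\le e|d|$.
\item[(B2)] Every component of the graph contains a position within distance $n$ of a cut.
\item[(B3)] Every interval $B$ has a \emph{rank} $\rk(B)\in\{0,\dots,n\}$. The rank is
monotone under inclusion and invariant under bands. If $B_1\cap B_2\neq\emptyset$ and
$\rk(B_1\cap B_2)=\rk(B_1)$, then $\rk(B_1\cup B_2)=\rk(B_2)$.
\end{enumerate}
\end{defi}

For the rest of this section we fix $n$, $e$, and a sequence of $(n,e)$-tame systems for
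which $N=|D|$ tends to infinity. Asymptotic notation refers to this sequence, whose
index we suppress. Each system has at most $6n$ cuts, and its graph has maximum degree
at most $2n$.

\subsection{Reduction to a Forest}

\begin{prop}\label{prop:forest}
After passing to a subsequence, we can choose in each system
\begin{itemize}
\item an integer $m>n$ with $m\to\infty$ and $m=o(N)$,
\item a restriction of each band to an interval or to the empty set, called a
\emph{trimmed band},
\item a set of $O(1)$ positions, called \emph{marks}, which includes the cuts and the
endpoints of the bases of the trimmed bands,
\end{itemize}
such that the following hold, where $Z$ is the set of positions within distance $m$ of a mark.
\begin{enumerate}
\item There is a forest $F$ on $D$, made of links of trimmed bands, all of whose components
meet $Z$. Every other link of a trimmed band has both endpoints in $Z$.
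\item The part removed from the domain of a band $\phi$ is a disjoint union of intervals
$A$ such that $\phi|_A$ is a composition $A=A_0\to A_1\to\dots\to A_k$ of restrictions of
trimmed bands and their inverses. The endpoints of all $A_i$ are marks.
\item If an interval contains no mark, then it has the same rank as each of its
subintervals of length at least $m$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: redundant links.}
The domain of each band has a left and a right \emph{side}. Order all sides so that the
left side of each band precedes its right side. Label the link at a position $y$ of the
domain by $(t,s)$, where $s$ is the side nearest to $y$ (the left one in case of a tie)
and $t$ is the distance from $y$ to the endpoint on that side. Order the links
lexicographically by their labels. A link is \emph{redundant} if it is the least link on
some cycle. The other links form a forest $F$ with the same components as the whole graph.

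Let $(t,s)$ be the least link on a cycle. This cycle carries the interval of radius $t$
around each of its vertices. Shift it by $j\le t$ steps toward the side $s$. Then $(t,s)$
becomes $(t-j,s)$, and every other link $(t',s')$ becomes a link larger than $(t-j,s)$.
Indeed, its first coordinate becomes at least $t'-j$. If it becomes $t-j$, then $t'=t$ and
$s'>s$, and the side stays the same or, in case of a tie, changes from left to right.
Hence $(t-j,s)$ is redundant too. So for each side $s$ there is a number $t_s\ge0$ such
that $(t,s)$ is redundant exactly if $t<t_s$.

\smallskip
\emph{Step 2: critical intervals.}
Call an interval \emph{critical} if it is maximal among the intervals of its rank. Every
position $y$ lies in at most $(n+1)^2$ critical intervals, because such an interval
$[l,r]$ is determined by $\rk[l,r]$ and $\rk[l,y]$. Indeed, suppose that $[l',r']$ is
another one with the same two ranks. We may assume $l<l'$ and $r<r'$. Then (B3), applied
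to $[l,y]$ and $[l',r']$, gives $\rk[l,r']=\rk[l',r']$, a contradiction.

Let $B$ be a critical interval without cuts. Every base meeting $B$ contains $B$ and its
two neighboring positions, so the image of $B$ is critical again. If $|B|>2n$, move $B$
along a walk from a middle position of $B$ to a position within distance $n$ of a cut;
such a walk exists by (B2). At some point we reach a critical interval of length $|B|$
which contains a cut. Consequently, the critical intervals have only $O(1)$ different
lengths.

\smallskip
\emph{Step 3: separating the scales.}
Consider the numbers $t_s$ and the lengths of the critical intervals. There are $O(1)$ of
them. After passing to a subsequence, each is either $o(N)$ or $\Omega(N)$. Thus we can
choose $m$ as required, and an integer $L=\Omega(N)$, such that each of these numbers is
less than $m$ or at least $L$.

Mark the cuts and the endpoints of all critical intervals of length at least $L$. There
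are $O(1)$ such intervals, since each position lies in $O(1)$ of them. Every interval of
length at least $m$ is contained in one of them with the same rank. This implies (3).

Trim the bands by removing the redundant links of all sides $s$ with $t_s\geq L$, and mark
the endpoints of the new bases. The remaining redundant links have both endpoints within
distance $m$ of a cut. Together with (B2), this gives (1).

\smallskip
\emph{Step 4: recovering the removed links.}
We claim the following. If a link carries an interval $W$ of length $L$ which begins or
ends at the initial vertex of the link, then its endpoints are joined by a walk through
trimmed bands which also carries $W$. We use downward induction on the order of links.
Only a removed link $(t,s)$ needs an argument. Take a cycle whose least link is
$(t_s-1,s)$. It carries the $2t_s-1$ positions of the domain nearest to the side $s$. These
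include the copy of $W$ in the domain, because $t<t_s$ and $L\le t_s$. Shift the cycle so
that it passes through $(t,s)$. The shifted cycle carries $W$, and by Step~1 its other
links are larger than $(t,s)$. Applying the induction hypothesis to them proves the claim.

Every removed link carries such an interval $W$, namely the one pointing away from its
side. We may shorten the walk given by the claim to a path, which still carries $W$. By
(B1), two vertices of this path on the same line and with the same value of $\eps$ have
distance at least $L/e$. So the path has length $O(1)$.

There are only $O(1)$ compositions of trimmed bands and their inverses of this length, and
the domain of each is an interval or empty. If such a composition agrees with a band at
one position, then they agree wherever both are defined. Hence the removed parts can be
partitioned into $O(1)$ intervals $A$ as in (2), with $k=O(1)$. We mark the endpoints of
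all $A_i$. Adding marks does not affect (1) or (3).
\end{proof}

\subsection{Strips and Chords}

We keep the data of Proposition~\ref{prop:forest}. Note that $|Z|=O(m)=o(N)$. For
$y\notin Z$, the \emph{window} $W_y=[y-m,y+m]$ contains no mark, so every link at $y$
carries it.

A \emph{strip} is an interval $J$ in the domain of a specified trimmed band $\phi$ such
that $J$ and $\phi(J)$ avoid $Z$. The links of $\phi|_J$ belong to $F$. The components which
remain after deleting them from $F$ are the \emph{regions} of $J$. Each $y\in J$ has a
\emph{lower port} $y^-$, which belongs to the region containing $y$, and an \emph{upper
port} $y^+$, which belongs to the region containing $\phi(y)$. These two regions are
different, since $F$ is a forest.

\begin{defi}
A region which avoids $Z$ is a \emph{cap} if it has exactly one port, and a \emph{chord} if
it has exactly two. A chord with ports at $y$ and $y'$ is
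\begin{itemize}
\item \emph{crossing} if one port is lower and the other is upper;
\item \emph{even} if $\eps(y)=\eps(y')$, and \emph{odd} otherwise;
\item \emph{spanning} if $y$ and $y'$ are the endpoints of $J$.
\end{itemize}
A \emph{run} is a sequence of distinct positions of $J$ in which any two consecutive terms
are joined by a chord.
\end{defi}

A chord with ports at $y<y'$ is also a spanning chord of the strip $[y,y']$.

\begin{prop}\label{prop:chord}
After passing to a further subsequence, each system has a strip $J$ with a spanning chord
such that one of the following holds throughout the sequence.
\begin{enumerate}
\item[(a)] Some port at an endpoint of $J$ belongs to a cap.
\item[(b)] The chord is even and crossing.
\item[(c)] The chord is even and not crossing, and the length of a longest run of $J$ tends
to infinity.
\end{enumerate}
If $\eps$ is constant in every system, then (a) or (b) can be achieved.
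\end{prop}

\begin{proof}
Call a link of $F$ \emph{pendant} if deleting it cuts off a subtree which avoids $Z$. This
subtree is unique by Proposition~\ref{prop:forest}(1), and we call it the \emph{branch} of
the link. Suppose that a pendant link belongs to a maximal strip, and that its branch
contains another link of that strip. Take the one nearest to the first link in the strip,
and let $J$ be the strip which the two links span. The second link splits the branch into
a cap and a spanning chord of $J$, so (a) holds. From now on we assume that this does not
occur.

\smallskip
\emph{Step 1: a long strip without pendant links.}
Every link inside a branch is pendant and belongs to one of the $O(1)$ maximal strips. By
our assumption, branches have depth $O(1)$, and hence size $O(1)$. Following a path in $F$
toward $Z$, we see that every position is within $O(1)$ links of $Z$ or of a non-pendant
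link. As $|Z|=o(N)$, the maximal strips contain $\Omega(N)$ non-pendant links.

If no vertex of a branch is adjacent on its line to a position of $Z$, then the branch can
be shifted by one step in either direction, and the result is again a branch. Only $O(1)$
positions outside $Z$ are adjacent to $Z$, and each lies in $O(1)$ branches. So only $O(1)$
pendant links have a non-pendant neighbor in their strip. It follows that there is a strip
$J_0$ of length $\Omega(N)$ without pendant links.

Let $J\subseteq J_0$ be any strip. Contracting its regions turns $F$ into a forest whose
edges are the links of $J$. At most $|Z|$ regions meet $Z$, and they include all leaves of
this forest. In any forest, the degrees which are at least three sum to at most three times
the number of leaves. Therefore
\begin{equation}\label{eq:ports}
\text{all but at most $5|Z|$ ports of $J$ belong to chords.}
\end{equation}

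\emph{Step 2: an even spanning chord.}
Let $m'=\lceil\sqrt{mN}\rceil$. Call a chord of $J_0$ \emph{thick} if its vertices have
distance at least $m'$ from all cuts. Chords are pairwise disjoint, so by \eqref{eq:ports}
all but $o(N)$ ports belong to thick chords. Since $F$ has no cycles, $J_0$ can be
partitioned into $o(N)$ runs which use only thick chords.

We color the terms $y_1,y_2,\dots$ of each such run with two colors. If $\eps$ is constant,
the color of $y_i$ is the direction, upward or downward, in which the run traverses the
link at $y_i$. Otherwise the color is $\eps(y_i)$. We claim that some run has one of the
following:
\begin{itemize}
\item terms $y_i,y_{i+1}$ of the same color;
\item terms $y_i,y_{i+2}$ of the same color such that $y_{i+1}$ does not lie between them.
\end{itemize}
If not, then the colors alternate and each run is monotone. So the sum of
$|y_{i+2}-y_i|$ over all $i$ and all runs is at most $2|J_0|\cdot o(N)=o(N^2)$. This sum has
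$|J_0|-o(N)$ terms. For a sufficiently small constant $\theta>0$, at least half of the terms
involve two chords whose vertices have distance at least $\theta N$ from all cuts. For such
a term, the walk from $y_i$ to $y_{i+2}$ carries an interval of length at least $\theta N$,
and $\eps(y_i)=\eps(y_{i+2})$. By (B1), the term is at least $\theta N/e$. Hence the sum is
$\Omega(N^2)$, and this contradiction proves the claim.

Let $J$ be the strip spanned by the two terms of the same color. It has a spanning chord,
which consists of one thick chord, or of two thick chords and the link at $y_{i+1}$. This
chord is even. If $\eps$ is constant, it is also crossing. Finally, (B1) gives
$|J|\geq m'/e$, so that $|J|/|Z|\to\infty$. By \eqref{eq:ports}, $J$ is a union of $O(|Z|)$
runs. Thus (b) or (c) holds.
\end{proof}

\section{Free Monoids and Trace Monoids}\label{sec:words}

\subsection{Word Equations}

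We use the \emph{stability} of finite monoids $H$: if $HxyH=HxH$, then $x\in xyH$; and if
$HxyH=HyH$, then $y\in Hxy$.

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Suppose that $\cS$ has infinitely many solutions and that $\exp(\cS)\le e<\infty$. By
Lemma~\ref{lem:trace}(1), we may assume that $\cS$ is triangular. Let $\mu:\Gamma^*\to H$ be
the homomorphism of its constraint. Choose $n$ larger than $|H|$, the lengths of the
constants, the number of variables, and twice the number of equations.

A solution $\sigma$ defines a band system with constant $\eps$. Its lines are the sets of
positions of the nonempty words $\sigma(X)$. An equation $X=X'X''$ gives two bands, which map
the lines of $X'$ and $X''$ to a prefix and a suffix of the line of $X$; empty bands are
omitted. Condition (B1) follows from $\exp(\cS)\le e$. Let the rank of an interval with
label $u$ be the maximal length of a strictly increasing chain of principal ideals starting
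at $H\mu(u)H$. Nested intervals have the same rank exactly if they define the same ideal.
Hence (B3) follows from stability.

Given a nonempty word $p$ and a map $f:D\to\N$, define $\sigma_f$ by inserting $p^{f(y)}$
after each position $y$. We say that a restriction of a band to an interval is
\emph{respected} if this interval and its image yield the same word after the insertions.
Then $\sigma_f$ is a solution, provided that
\begin{enumerate}
\item[(i)] all bands are respected, and $f$ vanishes on the line of $X$ for each equation $X=c$;
\item[(ii)] each $y$ with $f(y)>0$ is the last position of an occurrence of a word $l$ with
$\mu(lp^{f(y)})=\mu(l)$.
\end{enumerate}
To see that (ii) preserves the constraint, perform the insertions from right to left.

We first verify (B2), by a variant of an observation of Plandowski and Rytter \cite{PR98}.
Suppose that a component $C$ of the graph has distance greater than $n$ from all cuts. Then
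the same word of length $|H|+1$ starts at every position of $C$. It has nonempty prefixes
$l$ and $lp$ with $p\neq1$ and $\mu(l)=\mu(lp)$. Let $f=k$ on the shifted component
$C+|l|-1$, and $f=0$ elsewhere. Conditions (i) and (ii) hold, which for $k>e$ contradicts
$\exp(\cS)\le e$.

Thus the solutions give a sequence of $(n,e)$-tame systems with $N\to\infty$. By
Proposition~\ref{prop:chord}, one of them has a strip $J=[x,x']$ with a spanning chord
satisfying (a) or (b). Let $l$ be the label of $[x-m,x]$, and let $p$ be the label of
$[x+1,x']$. Since links carry windows, $l$ also ends at $x'$, at every position of the
chord, and, in case (a), at every position of the cap. In particular, $lp=ql$ for some word
$q$.

By Proposition~\ref{prop:forest}(3) and stability, $\mu(l)=\mu(lp)s=\mu(q)\mu(l)s$ for some
$s\in H$. Choose $k>e$ such that $\mu(q)^k$ is idempotent. Then $\mu(l)=\mu(q)^k\mu(l)s^k$,
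and therefore
\[
 \mu(lp^k)=\mu(q)^k\mu(l)=\mu(l).
\]

If the chord is crossing, let $f=k$ on the chord. If it is not crossing, let $f=k$ on the
chord and $f=2k$ on the cap; the port of the cap is then on the side opposite to both ports
of the chord. Let $f=0$ elsewhere. Condition (ii) holds in both cases.

The restriction of the band to $J$ is respected. Indeed, apart from the first letter, both
$J$ and its image now read $p^{k+1}$ in the first case and $p^{2k+1}$ in the second. Every
other link of a trimmed band has the same value of $f$ at both endpoints, because $f$ is
constant on regions and vanishes on $Z$. An interval whose endpoints are marks either
contains $J$ or is disjoint from it. So every restriction of a trimmed band to such an
interval is respected. By Proposition~\ref{prop:forest}(2), all bands are respected. The
lines of constants lie in $Z$, so (i) holds. Hence $\sigma_f$ is a solution containing
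$p^k$, a contradiction.
\end{proof}

\subsection{Partial Commutation}

We remove the commutation one letter at a time. This lifting technique comes from
\cite{DMM99,DM06}, and we include the short version that we need.

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
By Lemma~\ref{lem:trace}, it suffices to show that $\exp(\sigma(X))$ is unbounded, where the
exponent is that of traces, and we may assume that the system is triangular. We use
induction on $|I|$. The case $I=\emptyset$ is Theorem~\ref{thm:words}. Otherwise, choose a
letter $a$ occurring in a pair of $I$, and obtain $I'$ by deleting all pairs which contain
$a$. Put $M=M(\Gamma,I)$ and $M'=M(\Gamma,I')$. Traces without $a$ are the same in both
monoids.

For $t\in M$, let $t^{(i)}$ be the least prefix containing $i$ occurrences of $a$. There is a
unique factorization $t=s_1a\cdots s_ka\,s$ in which $s$ and the $s_i$ do not contain $a$
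and $t^{(i)}=s_1a\cdots s_ia$. We call the traces $s_ia$ the \emph{blocks} of $t$, and $s$ its
\emph{tail}. Reading the factorization in $M'$ defines a preimage $\hat t$ of $t$. We claim
that for $x,y\in M$ and $r=\delta+1$ there are factorizations in $M'$
\begin{equation}\label{eq:lift}
 \hat x=x_0x_1\cdots x_r,\qquad \hat y=y_1\cdots y_r,\qquad
 \widehat{xy}=x_0\,x_1y_1\cdots x_ry_r,
\end{equation}
where $y_i$ and $x_j$ are independent with respect to $I$ whenever $i<j$.

Let $x_0$ be the product of the blocks of $x$, and let $s$ be its tail. The least prefix of
$xy$ containing the $i$th $a$ of $y$ is $x_0u_iy^{(i)}$. Here $u_i$ is the least prefix of
$s$ such that the rest of $s$ is independent of $y^{(i)}$. It depends only on the alphabet
of $y^{(i)}$. Divide the blocks of $y$ into at most $\delta$ consecutive groups according to
this alphabet. Let $y_j$ be the product of the $j$th group, and define $x_j$ by requiring
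that $x_1\cdots x_j$ be the corresponding $u_i$. Take the rest of $s$ and the tail of $y$ as
a last pair, and pad with empty traces. This gives \eqref{eq:lift}.

Now replace each equation $X=X'X''$ by three equations of the shape \eqref{eq:lift}, with new
variables for the factors. The independence conditions depend only on alphabets, so they
form a recognizable constraint. Replace each constant $c$ by $\hat c$, and pull the old
constraint back to $M'$. Every solution of the new system projects to a solution of the old
one, and by the claim every old solution arises in this way. So the induction hypothesis
applies to the new system. The new variables are factors of old ones, and the projection
$M'\to M$ does not decrease the exponent. The theorem follows.
\end{proof}

\section{Groups Acting on Trees}\label{sec:trees}

In a group, bands may reverse the order, and inserted elements may cancel. It is convenient
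to treat both phenomena in a tree. We refer to \cite{Ser80} for the basic theory.

\subsection{Split Actions}

Let a group $G$ act on a simplicial tree $T$, preserving each class of its bipartition, and
fix a vertex $o$. A \emph{segment} is a nonempty finite geodesic, viewed as a sequence of
edges. Its pointwise stabilizer is denoted by $K(S)$. We write $\Fix(K)$ for the subtree
fixed by a subgroup $K$, and $N_G(K)$ for the normalizer of $K$.

The translation length of $g\in G$ is $\ell(g)$. If $g$ is hyperbolic, then $g^+$ and $g^-$
are the attracting and repelling ends of its axis. We say that $g$ \emph{translates through}
an oriented segment if the segment lies on the axis of $g$ and points toward $g^+$.

\begin{defi}\label{def:split}
The action is \emph{split} if the following conditions hold.
\begin{enumerate}
\item[(T1)] Strictly increasing chains of segment stabilizers have bounded length.
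\item[(T2)] For every segment stabilizer $K$ there is a subgroup $K^\perp$ such that
$N_G(K)=K\times K^\perp$ and $(gKg^{-1})^\perp=gK^\perp g^{-1}$ for all $g\in G$.
\item[(T3)] The group $K^\perp$ acts transitively on the edges of $\Fix(K)$.
\end{enumerate}
\end{defi}

Let $\exp_T(g)$ be the supremum of $|S|/\ell(h)$ over all hyperbolic $h\in G$ and all segments
$S\subseteq[o,go]$ on the axis of $h$; it is $0$ if there are none. Clearly,
$\exp_T(g^{-1})=\exp_T(g)$ and $\exp_T(gg')\le\exp_T(g)+\exp_T(g')$.

\begin{thm}\label{thm:tree}
Suppose that the action is split, and let $\cS$ be a system over $G$. If $d(o,\sigma(X)o)$ is
unbounded as $\sigma$ ranges over the solutions and $X$ over the variables, then so is
$\exp_T(\sigma(X))$.
\end{thm}

We use three elementary facts.
\begin{enumerate}
\item[(F1)] If $g$ shifts a subsegment $S$ of some segment forward by $d>0$ steps, then
$\ell(g)=d$, and $g$ translates through the segment spanned by $S$ and $gS$.
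\item[(F2)] Let $g_1,\dots,g_r$ be hyperbolic, where $r\geq1$ and $g_i^-\neq g_{i+1}^+$ for
$i<r$, and let $g\in G$. Then $\exp_T(g_1^k\cdots g_r^kg)\to\infty$ as $k\to\infty$. If also
$g_r^-\neq gg_1^+$, then $\ell(g_1^k\cdots g_r^kg)\to\infty$.
\item[(F3)] Let $K=K(S)$ with $|S|\geq3$. Then $\Fix(K)$ has no leaves, and for every oriented
segment of $\Fix(K)$ some element of $K^\perp$ translates through it.
\end{enumerate}
Fact (F2) holds because the product describes a path made of long pieces of axes, in which
the backtracking between consecutive pieces is bounded independently of $k$. For (F3), note
that by (T3) the degree of a vertex in $\Fix(K)$ depends only on its class, and both classes
occur in the interior of $S$. Extend the given segment to an odd length of at least three,
map its first edge to its last one, and apply (F1).

\subsection{Twists}

For the rest of this section, suppose that Theorem~\ref{thm:tree} fails for $\cS$. We may
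assume that $\cS$ is triangular and that $\exp_T(\sigma(X))\le e$ for all solutions and
variables. Let $\mu:G\to H$ be the homomorphism of the constraint; here $H$ is a finite group.

A solution $\sigma$ defines a band system. The line of $X$ is a copy of the sequence of edges
of $[o,\sigma(X)o]$, and $\eps$ records the class of the initial vertex of an edge. For an
equation $X=X'X''$, the vertices $o$, $\sigma(X')o$, and $\sigma(X)o$ span a tripod. Each
nonempty leg is covered by two of the three lines and gives a band $\phi$. This band is
induced by an element $\gamma_\phi\in\{1,\sigma(X')\}$. Composing these elements and their
inverses along a walk gives the \emph{holonomy} of the walk.

Condition (B1) follows from (F1). Let the rank of an interval $S$ be the maximal length of a
strictly increasing chain of segment stabilizers starting at $K(S)$. Then (B3) holds by (T1),
because $K(B_1\cup B_2)=K(B_1)\cap K(B_2)$. Choose $n\geq1$ so that it bounds the ranks, the
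numbers of lines and bands, and the lengths of the lines of constants.

Let $z=(z_y)_{y\in D}$ be a family of elements of $G$ which is trivial on the lines of
constants. For an interval $A$, let $z(A)$ be the product of the $z_y$ over $A$ from left to
right. Define
\[
 \sigma_z(X)=z(\text{line of }X)\,\sigma(X).
\]
A restriction $\phi|_A$ is \emph{respected} if
$z(\phi(A))=\gamma_\phi z(A)^{\pm1}\gamma_\phi^{-1}$, with exponent $-1$ exactly if $\phi$
reverses the order. If all bands are respected, then $\sigma_z$ satisfies all equations.
Indeed, for $X=X'X''$ the three legs give elements $u,v,w$ with
\[
 \sigma_z(X')=uv\,\sigma(X'),\qquad \sigma(X')\sigma_z(X'')=v^{-1}w\,\sigma(X),\qquad
 \sigma_z(X)=uw\,\sigma(X).
\]

Let $K$ be a segment stabilizer, and let $c\in K^\perp$ be a hyperbolic element whose axis
contains a segment with stabilizer $K$. A \emph{twist} along $c$ is a family $z$ as above,
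depending on a parameter $k\geq1$, which respects all bands and has the form
$z_y=g_{y,1}^k\cdots g_{y,r_y}^k$. Here the $g_{y,i}$ are conjugates of $c^{\pm1}$ which do not
depend on $k$. The twist is \emph{positive} if some $r_y$ is nonzero and every $g_{y,i}$
translates through the edge $y$, oriented along its line.

\begin{lem}\label{lem:twist}
Every twist satisfies $\sigma_z=\sigma$ for all $k$. No twist is positive.
\end{lem}

\begin{proof}
The axis of $c$ lies in $\Fix(K)$, and each of its rays contains a segment with stabilizer
$K$. So each of these rays has pointwise stabilizer $K$. Let $g$ and $h$ be conjugates of
$c^{\pm1}$ with $g^-=h^+$. Their axes share a ray, with pointwise stabilizer $K'$ say, and
both elements lie in $K'^\perp$ by (T2). As $\ell(g)=\ell(h)$, the product $gh$ fixes a
subray. Hence $gh\in K'\cap K'^\perp=\{1\}$.

After canceling adjacent inverse factors, we can therefore apply (F2). For each $X$, either
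$\sigma_z(X)=\sigma(X)$ for all $k$, or $\exp_T(\sigma_z(X))\to\infty$. In both cases an
inequation $X\neq1$ is satisfied for large $k$. The constraint is satisfied when $|H|$ divides
$k$. Thus $\sigma_z$ is a solution for infinitely many $k$, which excludes the second
alternative.

Suppose that $g$ translates through an edge $y$ of a line, and let $P$ be a vertex beyond $y$
as seen from $o$. Then $gP$ is beyond $y$ too, and $d(o,gP)=d(o,P)+\ell(g)$. Apply the factors
of a positive twist to $\sigma(X)o$ from right to left. Each of them increases the distance
from $o$, so $\sigma_z\neq\sigma$.
\end{proof}

We can now verify (B2). Suppose that the component of a position $y$ has distance greater than
$n$ from all cuts. Then every walk from $y$ carries $S=[y-1,y+1]$. By (F3), some
$c\in K(S)^\perp$ translates through $S$. Put $z_y=c^k$, and propagate this value through the
component so that every link is respected. This is consistent, because a closed walk at $y$
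preserves the order and has its holonomy in $K(S)$. With the value $1$ elsewhere we obtain a
positive twist, contradicting Lemma~\ref{lem:twist}.

So we have a sequence of $(n,e)$-tame systems with $N\to\infty$, and
Propositions~\ref{prop:forest} and~\ref{prop:chord} apply. We work with a sufficiently late
member of the resulting subsequence.

\subsection{The Equation of a Strip}

Let $J=[x,x']$ be a strip of a band $\phi$, and put $K=K([x-m,x'+m])$. By
Proposition~\ref{prop:forest}(3), we have $K(W_y)=K$ for all $y\in J$. A chord with ports at
$y$ and $y'$ gives a walk from $y$ to $y'$, which uses a link of $J$ for each upper port. Its
holonomy maps $W_y$ onto $W_{y'}$, so it normalizes $K$. We call the $K^\perp$-component $b$ of
this element the \emph{holonomy of the chord} from $y$ to $y'$. It maps $W_y$ onto $W_{y'}$,
and it preserves the direction exactly if the chord is even.

For a family $z$, the \emph{values} at the ports are $z_y^-=z_y$ and
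$z_y^+=\gamma_\phi^{-1}z_{\phi(y)}^{\pm1}\gamma_\phi$, with exponent $-1$ exactly if $\phi$
reverses the order. We only consider families of the following kind. For some caps and chords,
we prescribe a value in $K^\perp$ at one port and propagate it through the region so that all
links of the region are respected. All other $z_y$ are $1$. If a chord has the value $g$ at its
first port, then it has the value $bg^{\pm1}b^{-1}$ at its second port, with exponent $-1$
exactly if it is odd. Propagation turns an element which translates through its edge into
another such element.

\begin{lem}\label{lem:strip}
Such a family respects all bands if
\begin{equation}\label{eq:strip}
 z_x^-z_{x+1}^-\cdots z_{x'}^-=z_x^+z_{x+1}^+\cdots z_{x'}^+ .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{eq:strip} says that $\phi|_J$ is respected. All other links of trimmed bands are
respected individually, by Proposition~\ref{prop:forest}(1). Hence every restriction of a
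trimmed band to an interval whose endpoints are marks is respected.

Let $A$ be an interval removed from a band $\psi$, as in Proposition~\ref{prop:forest}(2). We
obtain $z(\psi(A))=\gamma z(A)^{\pm1}\gamma^{-1}$, with the correct exponent, for an element
$\gamma$ such that $\gamma_\psi^{-1}\gamma\in K(A)$. If $y\in A$ and $z_y\neq1$, then
$W_y\subseteq A$ and $z_y\in K(W_y)^\perp$. So $z(A)$ commutes with $K(A)$, and we may replace
$\gamma$ by $\gamma_\psi$.
\end{proof}

We also need a way to refute $\sigma_z=\sigma$ when a twist is not positive. For a vertex $P$ of
the segment $J$ and $\alpha\in\{+,-\}$, let $\pi^\alpha(P)$ be the product of the values
$z_y^\alpha$ over the edges $y\in J$ to the left of $P$. For a chord with holonomy $b$ from the
port $y^\alpha$ to the port $y'^{\beta}$, define
\[
 b_z=\pi^{\beta}(bP)\,b\,\pi^\alpha(P)^{-1},
\]
where $P$ is a vertex of the edge $y$. Both choices of $P$ give the same element.

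\begin{lem}\label{lem:rigid}
Suppose that \eqref{eq:strip} holds and that $\sigma_z=\sigma$. Then the translation length of a
product of holonomies of chords and their inverses does not change when each holonomy $b$ is
replaced by $b_z$.
\end{lem}

\begin{proof}
For a vertex $P$ on a line, let $\Pi(P)$ be the product of the $z_y$ preceding $P$ on that line.
Since $\sigma_z=\sigma$, we have $\Pi=1$ at the first and last vertex of every line. So for every
band $\psi$ the identity
\[
 \Pi(\psi P)=\gamma_\psi\Pi(P)\gamma_\psi^{-1}
\]
holds at the tip of the corresponding leg. It propagates across respected intervals. Hence it
holds at both vertices of every link of $F$ which is not a link of $J$.

Let $\kappa$ be the value of $\Pi$ at the left vertex of $J$. For a vertex $P$ of $J$, we have
$\Pi(P)=\kappa\pi^-(P)$ and $\gamma_\phi^{-1}\Pi(\phi P)\gamma_\phi=\kappa\pi^+(P)$. Let
$\tilde b\in N_G(K)$ be the holonomy of the walk given by a chord as above. Following the chord,
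we find $\kappa\pi^\beta(bP)=\tilde b\,\kappa\pi^\alpha(P)\,\tilde b^{-1}$, that is,
\[
 \pi^\beta(bP)\,\tilde b\,\pi^\alpha(P)^{-1}=\kappa^{-1}\tilde b\kappa .
\]
The element $\kappa$ is the same for all chords. The projection $N_G(K)\to K^\perp$ maps the
left-hand side to $b_z$. It preserves translation lengths, because it does not change the action
on $\Fix(K)$. The lemma follows.
\end{proof}

\subsection{The Case Distinction}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $J=[x,x']$ be the strip given by Proposition~\ref{prop:chord}. We derive a contradiction in
each of five cases.

\smallskip
\emph{Case 1: $J$ has an even crossing chord.}
Let $b$ be its holonomy from $y$ to $y'>y$. By (F1), $b$ translates through $[y-m,y'+m]$. Give
the chord the value $b^k$ at one port, and hence at both. Then \eqref{eq:strip} holds, and we
have a positive twist. This contradicts Lemma~\ref{lem:twist}. In particular, alternative (b) is
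impossible.

\smallskip
\emph{Case 2: (a) holds, and the spanning chord is not crossing.}
Write $\{x,x'\}=\{x_0,x_1\}$, where the cap has its port at $x_0$. By (F3), some $c\in K^\perp$
translates through $[x-m,x'+m]$. Give the chord the value $c^k$ at its port at $x_1$. Its value
at $x_0$ is then $g^k$ for a conjugate $g$ of $c^{\pm1}$. Give the cap the product of these two
values, in the order required by \eqref{eq:strip}. Both $c$ and $g$ translate through $x_0$, so
we again have a positive twist.

\smallskip
\emph{Case 3: (a) holds, and the spanning chord is odd and crossing.}
Define $x_0,x_1$ as before, and let $b$ be the holonomy from $x_0$ to $x_1$. If $\Fix(K)$ were a
bi-infinite path, then by (T3) it would be the axis of an element of translation length $2$.
This would give $|W_x|\le2e$, which is false for large $m$. So every half-tree of $\Fix(K)$ has
infinitely many ends.

Choose ends $\xi$ and $\eta$ of $\Fix(K)$ such that the geodesic between them contains $W_x$ and
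$\eta\neq b^{\pm1}\xi$. Applying (F3) to a long piece of this geodesic, we find a hyperbolic
$c\in K^\perp$ whose axis contains $W_x$ and which satisfies $c^-\neq b^{\pm1}c^+$. Give the
chord the value $c^k$ at its port at $x_0$, and give the cap the value forced by
\eqref{eq:strip}. This is a twist, and both sides of \eqref{eq:strip} equal $c^k$. We get
$b_z=c^kb$ if $x_0=x$, and $b_z=bc^{-k}$ if $x_0=x'$. By (F2), $\ell(b_z)\to\infty$. This
contradicts Lemmas~\ref{lem:twist} and~\ref{lem:rigid}.

\smallskip
It remains to treat alternative (c). Equation \eqref{eq:strip} and Lemma~\ref{lem:rigid} are
symmetric in the upper and lower ports. So we may assume that the spanning chord has the ports
$x^+$ and $x'^+$. Let $a$ be its holonomy from $x$ to $x'$. Then $a$ translates through
$[x-m,x'+m]$, and $\ell(a)=d$ where $d=x'-x$. Call a chord \emph{inner} if it has no port at $x$
or $x'$.

\smallskip
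\emph{Case 4: (c) holds, and some inner chord is even.}
Let $b$ be its holonomy from $y$ to $y'>y$, and put $c=b^{-1}a$. The segments $[x-m,y+m]$ and
$b^{-1}[y'-m,x'+m]$ overlap in $W_y$. Their union is a segment which begins with $W_x$ and ends
with $cW_x$. By (F1), $c$ translates through $W_x$. Also, $ac^ka^{-1}=bc^kb^{-1}$.

By Case~1, the inner chord is not crossing. If its ports are lower, put $z_x^+=z_y^-=c^k$. If
they are upper, put $z_x^+=c^{-k}$ and $z_y^+=c^k$. Either way \eqref{eq:strip} holds, and
$a_z=c^ka$ or $a_z=ac^k$, respectively. Both $a$ and $c$ translate through $x$, so
$c^-\neq ac^+$. Hence $\ell(a_z)\to\infty$, which contradicts Lemmas~\ref{lem:twist}
and~\ref{lem:rigid}.

\smallskip
\emph{Case 5: (c) holds, and all inner chords are odd.}
Number the edges of the axis of $a$ so as to extend the numbering of $J$. For $x<y<x'$ and
$i\geq0$, let the edge $y+id$ \emph{represent} the port $y^-$ if $i$ is even, and the port $y^+$
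if $i$ is odd. If this port has the value $g$, put $w_{y+id}=a^iga^{-i}$. Put $w_{x+id}=1$.

Consider two distinct inner chords. On the circle $\Z/2d\Z$, their pairs of ports are either
linked or unlinked. So we can choose representatives $y_1,y_1'$ of the ports of the first chord
and $y_2,y_2'$ of those of the second such that $x<y_1<x+2d$ and
\[
 \text{(I)}\quad y_1<y_2<y_1'<y_2'<y_1+2d
 \qquad\text{or}\qquad
 \text{(II)}\quad y_1<y_1'<y_2'<y_2<y_1+2d .
\]
For $j=1,2$, the holonomy $b$ of the $j$th chord gives an element $b_j=a^{i'}ba^{-i}$ which maps
the window at $y_j$ onto the window at $y_j'$ and reverses the direction. Put $c=b_2^{-1}b_1$.
The segments $[y_1-m,y_2+m]$ and $b_2^{-1}[y_1'-m,y_2'+m]$ overlap in the window at $y_2$. As in
Case~4, it follows that $c$ translates through $[y_1-m,y_2+m]$, and
\begin{equation}\label{eq:lc}
 \ell(c)=(y_2+y_2')-(y_1+y_1').
\end{equation}

We construct a twist along $c$. Choose the values of the two chords so that $w_{y_1}=c^k$ and
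$w_{y_2}=c^{-k}$. Then $w_{y_1'}=b_1c^{-k}b_1^{-1}$ and $w_{y_2'}=b_1c^kb_1^{-1}$. In both orders,
the product of the $w_y$ over $y_1\le y<y_1+2d$ is $1$.

Let $U^+$ and $U^-$ be the products of the values at the upper and at the lower ports strictly
between $x$ and $x'$. Let $R$ be the product of the $w_y$ over $x<y<y_1$. Computing the product
over $x<y<y_1+2d$ in two ways gives $R=U^-\cdot aU^+a^{-1}\cdot a^2Ra^{-2}$. With
$\bar a=RaR^{-1}$, this reads
\[
 \bar a^2=U^-aU^+a .
\]
Give the spanning chord the value $s=\bar aa^{-1}(U^+)^{-1}$ at $x^+$. Then $sU^+a=\bar a$ and
$\bar as=U^-a$. Hence $sU^+asa^{-1}=U^-$, which is \eqref{eq:strip}. As
$s=R\cdot aR^{-1}a^{-1}\cdot(U^+)^{-1}$, we have defined a twist. Moreover, $a_z=\bar a$.

Let $\rho(Q)$ be the product of the $w_y$ between $x$ and a vertex $Q$ on the axis of $a$. If the
edge $y+id$ represents the port $y^\alpha$ and $P$ is a vertex of $y$, then
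\[
 \rho(a^iP)=\bar a^{\,i}\,\pi^\alpha(P)\,a^{-i}.
\]
This is clear for $i=0$, follows from $\bar as=U^-a$ for $i=1$, and follows from
$\rho(a^2Q)=\bar a^2\rho(Q)a^{-2}$ in general. Consequently, replacing $a$ and $b$ by $a_z$ and
$b_z$ turns $b_1$ into $\rho(b_1Q)\,b_1\,\rho(Q)^{-1}$, where $Q$ is the left vertex of $y_1$. This
element is $Rb_1c^{-k}R^{-1}$ in order (I), and $Rc^kb_1c^{-k}R^{-1}$ in order (II).

We now apply Lemmas~\ref{lem:twist} and~\ref{lem:rigid} together with (F2). In order (I), both
$\ell(b_1c^{-k})$ and $\ell(ab_1c^{-k})$ are independent of $k$. So $b_1c^-=c^+$ and
$ab_1c^-=c^+$. In order (II), $\ell(ac^kb_1c^{-k})$ is independent of $k$. So $ac^+=c^+$ or
$b_1c^-=c^-$. The latter is impossible, because $b_1$ maps the edge $y_1$ of the axis of $c$ to
the edge $y_1'$ of the same axis and reverses the direction. Thus $ac^+=c^+$ in both orders. As
$a$ and $c$ both translate through $y_1$, we conclude that $c^+=a^+$.

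Every element of $G$ which fixes $a^+$ shifts a ray toward $a^+$ by some integer. These integers
form a subgroup $d_0\Z$ with $d_0>0$, which contains $d$ and $\ell(c)$. Take an element with shift
$d_0$ and conjugate it by a power of $a$ so that its axis contains $J$. This shows that
$d\le ed_0$.

The two inner chords were arbitrary, and $d_0$ does not depend on them. By \eqref{eq:lc}, the sum
of the two positions joined by an inner chord is therefore the same modulo $d_0$ for all inner
chords. So a run which avoids $x$ and $x'$ meets at most two residue classes modulo $d_0$, and it
has at most $2e$ terms. Hence every run of $J$ has at most $6e+2$ terms. This contradicts (c) and
completes the proof.
\end{proof}

\section{Graph Products}\label{sec:gp}

\subsection{Normal Forms}

Let $(V,I)$ be a finite independence alphabet of \emph{colors}, and let $\G$ be the graph product
of nontrivial groups $G_v$ for $v\in V$. A \emph{syllable} of color $v$ is a nontrivial element of
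$G_v$. Every $g\in\G$ is represented by a unique \emph{reduced} trace of syllables, that is, by a
trace with no factor consisting of two syllables of the same color \cite{Gre90}. The length of
this trace is the \emph{syllable length} of $g$.

Let $\nf_v:G_v\to\Gamma_v^*$ be normal forms, and fix any linear order on the disjoint union
$\Gamma$ of the $\Gamma_v$. Letters are independent if their colors are. To define $\nf_\G(g)$,
replace each syllable of the reduced trace by its local normal form, and take the lexicographic
normal form of the resulting trace over $\Gamma$. This includes the normal form of
\cite[Sec.~5.2]{DNT26}.

\subsection{The Tree of a Color}

For $A\subseteq V$, let $G_A$ be the subgroup generated by the $G_v$ with $v\in A$. Let $A^\perp$ be
the set of colors which are independent of all colors in $A$. We use two results of Antol\'in and
Minasyan \cite[Props.~3.4 and~3.13]{AM15}.
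\begin{itemize}
\item For $A,B\subseteq V$ and $g\in\G$, there are $C\subseteq A\cap B$ and $h\in G_B$ such that
$gG_Ag^{-1}\cap G_B=hG_Ch^{-1}$.
\item The normalizer of $G_A$ is $G_A\times G_{A^\perp}$.
\end{itemize}
The retractions onto the local groups show that a conjugate of $G_A$ determines $A$. Hence the
first result gives the implication
\begin{equation}\label{eq:par}
 gG_Ag^{-1}\subseteq G_B\quad\Longrightarrow\quad
 A\subseteq B\ \text{ and }\ gG_Ag^{-1}=hG_Ah^{-1}\text{ for some }h\in G_B .
\end{equation}

For $v\in V$, let $T_v$ be the Bass--Serre tree of the amalgam
$\G=G_{V\setminus\{v\}}*_{G_{v^\perp}}(G_v\times G_{v^\perp})$, and let $o$ be the vertex
corresponding to the first factor. Suppose that the reduced trace of $g$ has $k$ syllables of color
$v$, and let $g_i$ be its least prefix containing $i$ of them. By the normal form theorem for
amalgams, $d(o,go)=2k$, and the vertices of $[o,go]$ in the orbit of $o$ are $g_0o,\dots,g_ko$.

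\begin{lem}\label{lem:split}
The action of $\G$ on $T_v$ is split.
\end{lem}

\begin{proof}
Edge stabilizers are conjugates of $G_{v^\perp}$. So every segment stabilizer has the form
$K=gG_Ag^{-1}$. By \eqref{eq:par}, a proper inclusion of such subgroups gives a proper inclusion of
their sets of colors. This proves (T1). The subgroup $K^\perp=gG_{A^\perp}g^{-1}$ is well defined
and satisfies (T2).

For (T3), we may assume that $K=G_A$. Suppose that $K$ fixes the edge $gG_{v^\perp}$. By
\eqref{eq:par}, we have $A\subseteq v^\perp$, and $gh$ normalizes $G_A$ for some
$h\in G_{v^\perp}$. So $g\in G_{A^\perp}G_{v^\perp}$, as required.
\end{proof}

\begin{lem}\label{lem:compare}
There is a constant $C$ such that $\exp(\nf_\G(g))\geq\exp_{T_v}(g)-C$ for all $g\in\G$.
\end{lem}

\begin{proof}
Suppose that $[o,go]$ shares at least $(k+1)\ell(h)$ edges with the axis of a hyperbolic element
$h$, where $k>2|V|$. We may assume that $h$ translates toward $go$. Write $h=fqq'f^{-1}$, where
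$qq'$ is a conjugate of minimal syllable length and $q$ is the connected component of its reduced
trace which contains the color $v$. Then $q'$ commutes with $q$ and lies in $G_{v^\perp}$. Since $h$
is hyperbolic, $q$ exists and has at least two syllables.

All powers of $q$ are reduced. Otherwise, a maximal and a minimal position of $q$ would have the
same color. They would be distinct because $q$ is connected, and a conjugation would merge them,
contradicting minimality. It follows that the vertices $fq^jo$ lie on the axis of $h$, at
intervals of $\ell(h)$.

Hence $fq^jo=g_io$ and $fq^{j+k}o=g_{i'}o$ for some $j$ and some $i<i'$. The factor
$g_i^{-1}g_{i'}$ of the reduced trace of $g$ thus lies in
$G_{V\setminus\{v\}}\,q^k\,G_{V\setminus\{v\}}$. Multiplying a reduced trace by a syllable of a color
other than $v$ only adds, changes, or removes a minimal or maximal position of that color. This
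does not affect the factor formed by the positions between the first and the last syllable of
color $v$. For $q^k$, this factor contains $q^{k-2|V|}$, because $q$ is connected. So $q^{k-2|V|}$ is
a factor of the reduced trace of $g$. Substitute the local normal forms and apply
Lemma~\ref{lem:trace}(2).
\end{proof}

\subsection{Lifting Niceness}

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
(1) For some color $v$, the number of syllables of color $v$ in the solutions is unbounded. The
assertion follows from Theorem~\ref{thm:tree} and Lemmas~\ref{lem:split} and~\ref{lem:compare}.

(2) Let $\cS$ have infinitely many solutions. By (1), we may assume that their syllable lengths are
bounded. Write the constants, and the values of each solution, as words of syllables which represent
reduced traces. Infinitely many solutions give the same sequences of colors, and the same images of
the syllables under the homomorphism $\mu$ of the constraint. We keep only these solutions and regard
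their syllables as new, colored variables.

After substitution, each equation or inequation of $\cS$ compares a product of at most $r$ syllables
with $1$, for some fixed $r\geq1$. For each color $v$, consider the words of length at most $r$ in
the variables and constant syllables of color $v$ and their inverses. There are finitely many such
words. So infinitely many of our solutions agree, for all $v$, on which of them evaluate to $1$. Let
$\cS_v$ be the system over $G_v$ which records these equations and inequations, together with the
images of the variables under $\mu$.

The reduction of a product of at most $r$ syllables depends only on the recorded information. Hence
any choice of one solution for each $\cS_v$ gives a solution of $\cS$, and its values are again
written in reduced form. Some $\cS_v$ has infinitely many solutions, so $\exp(\cS_v)=\infty$. Thus the
solutions of $\cS$ contain syllables whose local normal forms have arbitrarily large exponent.
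Lemma~\ref{lem:trace}(2) gives $\exp(\cS)=\infty$.
\end{proof}

\section{Applications and Limitations}\label{sec:appl}

\subsection{Right-Angled Groups and Polycyclic Groups}

\begin{proof}[Proof of Corollary~\ref{cor:raag}]
Finite groups are trivially nice. A polycyclic normal form has the shape $g_1^{k_1}\cdots g_r^{k_r}$
with $r$ fixed. Such a word $w$ satisfies $\exp(w)\geq|w|/r$, so polycyclic groups are nice; compare
\cite[Sec.~7.3]{DNT26}. Now apply Theorem~\ref{thm:gp}(2).

Right-angled Artin and Coxeter groups are the graph products of copies of $\Z$ and of $\Z/2\Z$,
respectively. In these groups, the shortest words for an element are exactly the words representing
its trace over $\Gamma$. So $\nf_\G$ is the short-lex normal form for the chosen order on $\Gamma$.
\end{proof}

\subsection{A Cubic Equation}

We finally show that the theorem of \cite{DNT26} does not extend to arbitrary systems under its
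original hypotheses.

\begin{prop}\label{prop:cubic}
The group $G=\langle a,b\mid a^3=b^3\rangle$ has a normal form with which it belongs to $\cG$, and for
which the infinitely many solutions of $X^3=a^3$ all have exponent of periodicity at most $2$.
\end{prop}

\begin{proof}
As an amalgam of torsion-free groups, $G$ is torsion free. The element $a^3$ is central, and
$Q=G/\langle a^3\rangle\cong\Z/3\Z*\Z/3\Z$ acts on the Bass--Serre tree with trivial edge stabilizers.
Square roots in $Q$ are unique: an elliptic element $x$ equals $(x^2)^2$, and a hyperbolic element is
determined by its oriented axis and its translation length. Since $\langle a^3\rangle$ is central and
torsion free, square roots in $G$ are unique too.

Let $R$ be the solution set of $X^3=a^3$. It contains the infinitely many conjugates of $a$. Its
elements are elliptic and have exponent sum $1$. We claim that $up^kv\notin R$ for all large $k$
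whenever $p\neq1$. This is clear if $p$ has nonzero exponent sum. Otherwise $p$ is hyperbolic, and by
(F2) we have $\ell(up^kv)\to\infty$ unless $vu$ maps $p^+$ to $p^-$. In that case $(vu)p(vu)^{-1}p$
fixes a ray, so it is trivial in $Q$. Then $vu$ reverses the axis of $p$ and has order two in $Q$,
which is impossible.

Let $\Gamma$ contain two letters for each of $a^{\pm1}$ and $b^{\pm1}$. For $g\in R$, take any word for
$g$, and choose between the two copies of each letter according to the Thue--Morse word, as in
\cite[Sec.~3]{DNT26}. The result is cube free, and we take it as $\nf(g)$. For $g\notin R$, let
$\nf(g)=w(aa^{-1})^{|w|}$, where $w$ is a shortest word for $g$. By the claim, the exponent is unbounded
on $\nf(up^*v)$ whenever $p\neq1$.
\end{proof}

\begin{rem}
Two questions are not settled here. First, we do not know whether Theorem~\ref{thm:words} holds in free
monoids with involution, or in free groups with rational constraints. The twists in Cases 3--5 of
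Section~\ref{sec:trees} may cause cancellation, so they need not preserve rational constraints. Second,
we have not shown that the hyperbolic groups and Baumslag--Solitar groups considered in \cite{DNT26} are
nice. For their graph products, Theorem~\ref{thm:gp} reduces the problem to the local
groups.\hfill$\diamond$
\end{rem}

\end{document}
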